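\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Edges in flag manifolds with linearly many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $e_m(n)$ denote the largest possible number of edges in a flag triangulation of a $(2m-1)$-dimensional homology manifold on $n$ vertices.
We determine $e_m(n)$ for every $m$ and all $n \ge C_0m$, where $C_0$ is an absolute constant, and we show that the balanced join of $m$ cycles is the only extremal complex.
This confirms the edge case of the flag upper bound conjecture in all odd dimensions at once, apart from a bounded range of~$n/m$.
\end{abstract}

\section{Introduction} \label{sec:intro}

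Let $e_m(n)$ denote the largest number of edges in a flag homology manifold of dimension $2m-1$ with $n$ vertices.
Here a simplicial complex is \emph{flag} if its faces are exactly the cliques of its graph.
A $(d-1)$-dimensional complex is a \emph{homology manifold} if the link of every non-empty face~$\sigma$ has the homology of a sphere of dimension $d-1-|\sigma|$, and it is a \emph{homology sphere} if this also holds for $\sigma = \emptyset$.
We take homology over~$\mathbb{F}_2$, and homology manifolds of positive dimension are assumed to be connected.
Thus all triangulations of closed connected manifolds are included, as are all integral homology spheres.

Without the flag condition, the graph of a triangulated sphere of dimension at least three can be complete.
With it, Tur\'an's theorem gives $e_m(n) \le t_{2m}(n)$, where $t_r(n)$ is the size of the balanced complete $r$-partite graph of order~$n$.
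The truth is expected to be close to $t_m(n)$, and to be given by the following construction.

\begin{dfn} \label{dfn:J}
For $n \ge 4m$, let $J_m(n)$ be the join of $m$ cycles, each of length $\lfloor n/m \rfloor$ or $\lceil n/m \rceil$, with $n$ vertices in total.
\end{dfn}

The complex $J_m(n)$ is a flag $(2m-1)$-sphere with $t_m(n)+n$ edges.
The restriction on $n$ is harmless, as every flag homology $(2m-1)$-manifold has at least $4m$ vertices.
The \emph{flag upper bound conjecture} of Nevo and Petersen~\cite{NP} and Lutz and Nevo~\cite{LN} asserts that $J_m(n)$ maximises every face number among flag $(2m-1)$-spheres on $n$ vertices.
We study its edge case, which Adamaszek and Hladk\'y~\cite{AH1} also posed for manifolds.
The uniqueness statement is due to Lutz and Nevo.

\begin{conj} \label{conj}
If $n \ge 4m$, then $e_m(n) = t_m(n)+n$, and $J_m(n)$ is the only extremal complex.
\end{conj}

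Gal~\cite{Gal} proved the bound for $3$-spheres.
Zheng~\cite{Z1,Z2} settled the cases $m=2$ and $m=3$, for all face numbers.
For general~$m$, Adamaszek and Hladk\'y~\cite{AH2} showed that $J_m(n)$ is the unique maximiser of all face numbers once $n \ge n_0(m)$.
Their proof goes through the graph removal lemma, so $n_0(m)$ is very large; even the part of the argument that follows the removal lemma needs $n > m^m$.

In what follows, $N(v)$, $N[v]$ and $\deg v$ are the neighbourhood, the closed neighbourhood and the degree of a vertex~$v$, and $N[S] = \bigcup_{v \in S} N[v]$.
We write $|G|$ and $e(G)$ for the order and the size of a graph~$G$, and $x_+$ for $\max\{x,0\}$.

\section{Main results} \label{sec:main}

We prove Conjecture~\ref{conj} as soon as the cycles in $J_m(n)$ are longer than a constant, which does not depend on the dimension.

\begin{thm} \label{thm:main}
There is an absolute constant $C_0$ such that
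$$e_m(n) = t_m(n)+n$$
for all $m \ge 1$ and $n \ge C_0 m$.
Moreover, $J_m(n)$ is the only extremal complex.
\end{thm}

We do not settle the range $4m \le n < C_0m$, nor do we treat faces of higher dimension.
No attempt is made to optimise~$C_0$.

Our induction deletes vertices, so it leaves the class of manifolds.
As a result we obtain the following stronger statement, in which the manifold itself need not be flag.

\begin{thm} \label{thm:sub}
There is an absolute constant $C_0$ with the following property.
Let $m \ge 1$, and let $K$ be a flag complex on $n \ge C_0m$ vertices that is a subcomplex of a homology $(2m-1)$-manifold.
Then $K$ has at most $t_m(n)+n$ edges.
Moreover, equality holds if and only if $K$ is isomorphic to~$J_m(n)$.
\end{thm}

We work throughout with the graph~$G$ formed by the non-edges of~$K$.
Define $\beta(G)$ to be the maximum of $a+2b$ such that $G$ has an induced subgraph which is a disjoint union of $a$ isolated vertices and $b$ triangles.
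The van Kampen--Flores obstruction, which was also used in~\cite{AH2}, gives $\beta(G) \le 2m$.
In Section~\ref{sec:beta}, we bound $\beta$ from below for arbitrary graphs.

\begin{thm} \label{thm:beta}
Every graph $G$ with maximum degree at most $\Delta$ satisfies
$$\beta(G) \ge \frac{2|G|}{\Delta+5}.$$
\end{thm}

Complements of cycles show that $5$ cannot be replaced by a number smaller than~$3$.

In Section~\ref{sec:weight}, we collect the topological facts that we need and replace the edge count by a convex function of the degrees, called the weight.
Theorem~\ref{thm:beta} then bounds the weight up to a lower order term.
In Section~\ref{sec:clusters}, we show that if the weight is nearly maximal, then most of $G$ consists of almost complete, almost isolated pieces.
Theorem~\ref{thm:sub}, and hence Theorem~\ref{thm:main}, is proved in Section~\ref{sec:proof} by removing these pieces one at a time.
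The cost of one removal is estimated in Section~\ref{sec:removal}.
That estimate is local, which is why $C_0$ is independent of~$m$.

\section{Proof of Theorem~\ref{thm:beta}} \label{sec:beta}

The proof starts with the count used by Fajtlowicz~\cite{Faj} to bound the independence number.
We then average over all maximum independent sets, as Molloy and Reed~\cite{MR} do for the fractional chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
We may assume that $G$ has an edge, so $\Delta \ge 1$.
Let $k$ be the independence number of $G$ and let $F$ be an independent set of size~$k$.
For $v \in F$, let $U_v$ be the set of vertices whose only neighbour in $F$ is~$v$.
Since $F$ is maximum, $U_v \cup \{v\}$ is a clique.
Write $U = \bigcup_{v \in F} U_v$, $a_v = |U_v|$ and $r_v = |N(v) \setminus U_v| \le \Delta - a_v$.
Every vertex outside $F \cup U$ has at least two neighbours in~$F$, so
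\begin{align}
2|G| \le 2k + 2|U| + \sum_{v \in F} r_v \le (\Delta+2)k + |U|. \label{eqn:faj}
\end{align}
For $u \in U_v$, let $q_u$ be the number of neighbours of $u$ in $U \setminus U_v$, and put $\ell_u = a_v + 2q_u$.

\begin{clm} \label{clm:greedy}
For every choice of $F$,
$$\beta(G) - k \ge \frac{2(|U|-k)}{\Delta} - \frac{1}{\Delta^2}\sum_{u \in U} \ell_u.$$
\end{clm}

\begin{proof}
Define the \emph{value} of a set $U'_v \subseteq U_v$ to be the sum of $1/\ell_u$ over $u \in U'_v$ with one largest term omitted; the empty set has value zero.
Deleting a vertex from $U'_v$ lowers its value by at most its largest retained term, and does not increase that term.

Start with $U'_v = U_v$ for all $v \in F$, and repeat the following step while the total value is positive.
Let $1/\ell_u$ be the largest of all retained terms, with $u \in U'_v$ say, and let $u'$ be the omitted vertex of~$U'_v$.
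Then $q_{u'} \le q_u$.
Record the triangle $vuu'$, and delete $U'_v$ together with all neighbours of $u$ and $u'$ in the other sets.
At most $a_v + 2q_u = \ell_u$ vertices are deleted, so the total value falls by at most~$1$.

The recorded triangles and the remaining vertices of $F$ induce a disjoint union of triangles and isolated vertices.
Hence $\beta(G)-k$ is at least the number of steps, which is at least the initial total value.
That value is a sum of at least $|U|-k$ terms, and $1/\ell \ge 2/\Delta - \ell/\Delta^2$ for $\ell>0$.
\end{proof}

\begin{clm} \label{clm:average}
For some choice of $F$, we have $2\sum_{u \in U} q_u \le \sum_{v \in F} (a_v+1) r_v$.
\end{clm}

\begin{proof}
We show that the inequality holds when both sides are summed over~$F$.
Let $P$ be the number of tuples $(R,x_1,x_2,x_3,x_4)$, where $R$ is an independent set of size $k-2$ and $x_1x_2x_3x_4$ is an induced path in $G-N[R]$.
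Setting $F = R \cup \{x_1,x_4\}$, $u = x_2$ and $u'=x_3$ gives a bijection with the triples $(F,u,u')$ in which $u$ and $u'$ are adjacent and lie in different sets~$U_v$.
Thus $P = \sum_F \sum_{u \in U} q_u$.

Now consider the triples $(R,u,u')$, where $R$ is as before and $uu'$ is an edge of $G-N[R]$.
Within $G-N[R]$, let $X = N(u) \setminus N[u']$ and $X' = N(u') \setminus N[u]$, and let $Y$ be the set of vertices outside $N[u] \cup N[u']$.
Taking $(u,u') = (x_2,x_3)$ shows that $P \le \sum |X||X'| \le \sum |X|^2$, where the sums are over all such triples and the second inequality uses the symmetry between $u$ and~$u'$.
Taking $(u,u') = (x_2,x_1)$ shows that $P \le \sum |X||Y|$.
Therefore $2P$ is at most the number of tuples $(R,u,u',v,z)$ with $v \in X$ and $z \in X \cup Y$.

For such a tuple, $F = R \cup \{u',v\}$ is a maximum independent set.
Since $z \notin N[F \setminus \{v\}]$, we have $z \in U_v \cup \{v\}$.
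The neighbours of $u$ in $F$ are exactly $v$ and~$u'$.
So $u \in N(v) \setminus U_v$, and $(F,v,z,u)$ determines the tuple.
Hence $2P \le \sum_F \sum_{v \in F} (a_v+1)r_v$.
\end{proof}

For $F$ as in Claim~\ref{clm:average},
$$\sum_{u \in U} \ell_u \le \sum_{v \in F} \big( a_v^2 + (a_v+1)(\Delta-a_v) \big) \le \Delta(|U|+k).$$
Claim~\ref{clm:greedy} now gives $|U| \le \Delta(\beta(G)-k) + 3k$.
By~\eqref{eqn:faj}, we have $2|G| \le \Delta\beta(G) + 5k \le (\Delta+5)\beta(G)$.
\end{proof}

\section{Weight of a graph} \label{sec:weight}

Let $I(G)$ be the complex of independent sets of~$G$.
We say that $G$ is \emph{$d$-admissible} if $I(G)$ is a subcomplex of a $(d-1)$-dimensional complex~$M$, where either $M$ is a homology sphere, or $d$ is even and $M$ is a homology manifold.
We allow $d=0$, in which case $M = \{\emptyset\}$ and $G$ has no vertices.

Induced subgraphs of $d$-admissible graphs are $d$-admissible.
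If $T$ is an independent set in a $d$-admissible graph~$G$, then $I(G-N[T])$ lies in the link of $T$ in~$M$, so $G-N[T]$ is $(d-|T|)$-admissible.
Also, $\beta$ does not increase on passing to an induced subgraph, and
\begin{align}
\beta(G) \ge \beta(G[S]) + \beta(G-N[S]) \label{eqn:betaadd}
\end{align}
for every set $S$ of vertices.
Observe that $\beta(G[S]) \ge 2$ whenever $S$ consists of two non-adjacent vertices or of any three vertices.

We need the hard Lefschetz theorem for homology spheres, in the form proved by Papadakis and Petrotou~\cite{PP}; see Karu and Xiao~\cite[Theorem~1.2]{KX}, and also Adiprasito~\cite{Adi}.
It states that for every homology $(d-1)$-sphere $M$ there are a field $\Bbbk$ and linear forms $\theta_1, \dots, \theta_d, \omega$ in the Stanley--Reisner ring $\Bbbk[M]$ such that $A = \Bbbk[M]/(\theta_1,\dots,\theta_d)$ vanishes above degree~$d$, and multiplication by $\omega^{d-2i}$ is a bijection from $A_i$ to $A_{d-i}$ for $0 \le i \le d/2$.

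The next lemma contains all the topology that we use.
Part~$(i)$ is the van Kampen--Flores obstruction, with the usual proof by deleted joins (see~\cite{Mat}).
Part~$(ii)$ follows the familiar route from the Lefschetz property to face numbers of subcomplexes (see~\cite{Adi}).

\begin{lma} \label{lma:top}
Let $G$ be a $d$-admissible graph and let $h = \lfloor d/2 \rfloor$.
Then
\begin{enumerate}
\item[(i)] $\beta(G) \le d$,
\item[(ii)] $G$ has at most $8^d \binom{|G|+h}{h}$ independent sets, and
\item[(iii)] if an induced subgraph $G'$ of $G$ is a disjoint union of $d/2$ complements of cycles, each of length at least four, then $G'=G$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $M$ be as in the definition.
Suppose that $a$ vertices and $b$ triangles form an induced disjoint union with $a+2b>d$.
Since $a \le d$, we have $b \ge 1$.
If $a=0$ and $d$ is even, then $2b \ge d+2$, so we may replace a triangle by one of its vertices and still have $a+2b>d$.
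Hence we may assume that the link $L$ in $M$ of the $a$ isolated vertices is a homology sphere, of dimension $q=d-a-1$.
It contains the join of $b$ three-point sets.
The deleted join of this subcomplex is a join of $b$ hexagons, that is, $S^{2b-1}$ with the antipodal action.
It lies in the complement $X$ of the diagonal $\{\frac12 x \oplus \frac12 x : x \in L\}$ in $L * L$, and exchanging the factors is a free involution of~$X$.
As $L*L$ is a homology $(2q+1)$-sphere, Alexander duality gives $H^i(X)=0$ for $i>q$.
By the Gysin sequence, multiplication by the characteristic class of the double cover $X \to X/\mathbb{Z}_2$ is injective on $H^i(X/\mathbb{Z}_2)$ for $i>q$.
Since $X$ is finite-dimensional, all these groups vanish.
However, the $(2b-1)$th power of this class is non-zero, as is seen by restricting it to $S^{2b-1}/\mathbb{Z}_2$.
So $2b-1 \le q$, a contradiction.
This proves~$(i)$.

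For $(ii)$, write $n=|G|$ and suppose first that $M$ is a homology sphere.
Then $A/\omega A$ vanishes above degree~$h$.
The ring $\Bbbk[I(G)]$ is a quotient of $\Bbbk[M]$, so it is spanned by products of a monomial of degree at most $h$ in its $n$ variables with a monomial in $\theta_1,\dots,\theta_d,\omega$.
The independent sets of $G$ give linearly independent elements of degree at most~$d$.
Hence their number is at most $\binom{2d+1}{d}\binom{n+h}{h} \le 4^d \binom{n+h}{h}$.
If $M$ is not a homology sphere, then $d=2h$ and we apply this bound to the vertex links.
This gives at most $1 + 4^{d-1} n \binom{n+h-1}{h-1} \le 8^d \binom{n+h}{h}$ independent sets.

Part $(iii)$ is trivial for $d=0$.
Otherwise $I(G')$ is a $(d-1)$-sphere in~$M$.
Each of its $(d-2)$-faces lies in exactly two facets of $I(G')$ and in exactly two facets of~$M$.
Any two facets of $M$ are linked by a sequence of facets in which consecutive ones share a $(d-2)$-face.
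Therefore $I(G')=M$, and so $G'=G$.
\end{proof}

From now on, $s$ is an integer and
$$0 < 1/s \ll \epsilon \ll \delta \ll \eta = 10^{-4}.$$
That is, $\delta$ is a sufficiently small absolute constant, $\epsilon$ is sufficiently small in terms of~$\delta$, and $s$ is any integer that is sufficiently large in terms of~$\epsilon$.
The notation $o(\cdot)$ refers to $s \to \infty$, and is uniform in $d$ and in the graph.
Put $B = s(s+1)/2$ and $D=s-3$.
For $x \ge 0$, let
\begin{align*}
\phi(x) = s-1-\frac{x}{2} + \frac{(D-x)_+^2}{2(x+\eta D)},
\end{align*}
and define the \emph{weight} of a graph $G$ to be $\Psi(G) = \sum_{v} \phi(\deg v)$.
Clearly,
\begin{align}
\Psi(G) \ge (s-1)|G| - e(G), \label{eqn:linear}
\end{align}
with equality if all degrees are at least~$D$.
On small degrees, $\phi$ is a bounded variant of the function in the Caro--Wei bound~\cite{Caro,Wei}.
To describe it there, we write $\rho(w) = (1+\eta)/(w+\eta)$ for $0 \le w \le 1$.

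\begin{lma} \label{lma:phi}
The function $\phi$ has the following properties.
\begin{enumerate}
\item[(i)] It is convex and continuously differentiable, $\phi' \le -1/2$, and $0<\phi(x) \le s/\eta$ for $0 \le x \le s$.
\item[(ii)] For integers $t \ge 3$, we have $t\phi(t-3) \le B$, with equality if and only if $t \in \{s,s+1\}$.
\item[(iii)] The function $g(x) = x\phi(x)$ is concave and is at most $B+1$.
\item[(iv)] Uniformly for $0 \le w \le 1$,
$$-2\phi'(ws) = \rho(w)^2 + o(1) \quad \text{and} \quad \frac2s \phi(ws) = (1+\eta)\rho(w) - \eta + o(1).$$
\end{enumerate}
\end{lma}

\begin{proof}
For $x \ge D$ the function $\phi$ is linear with slope $-1/2$, and for $x \le D$
$$\phi(x) = \frac{(1+\eta)^2D^2}{2(x+\eta D)} - \frac{\eta D}{2} + 2.$$
This gives $(i)$, $(iv)$ and the concavity of~$g$.
For real $t \ge 3$,
$$t\phi(t-3) = B - \frac{(s-t)(s+1-t)}{2} + \frac{t}{t-3+\eta D} \cdot \frac{(s-t)_+^2}{2}.$$
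As $\eta D>3$, this is less than $B$ for $t<s$ and for $t>s+1$.
It equals $B$ at $s$ and at $s+1$, and is at most $B+1/8$ in between.
Both $(ii)$ and the bound on $g$ follow.
\end{proof}

By convexity, every set $Y$ of vertices of a graph $G$ satisfies
\begin{align}
\Psi(G) - \Psi(G-Y) \le \sum_{y \in Y} \Big( \phi(\deg y) + \sum_{z \in N(y) \setminus Y} \phi'(\deg z) \Big). \label{eqn:delete}
\end{align}
Together with Theorem~\ref{thm:beta}, this bounds the weight of any graph.

\begin{lma} \label{lma:rough}
Let $\kappa = 6/\eta$.
Then $\Psi(G) \le (B+\kappa s)\beta(G)/2$ for every graph~$G$.
\end{lma}

\begin{proof}
Write $\beta = \beta(G)$, which we may assume to be positive.
Delete the vertices one at a time, always choosing one of maximum degree.
By Theorem~\ref{thm:beta}, when $i$ vertices remain the maximum degree $\Delta_i$ is at least $(2i/\beta-5)_+$.
By~\eqref{eqn:delete}, the next deletion lowers the weight by at most $\phi(\Delta_i) + \Delta_i \phi'(\Delta_i) = g'(\Delta_i)$.
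Since $g'$ is decreasing and $g'(0) = \phi(0)$,
$$\Psi(G) \le \int_0^\infty \Big( g'\big( (2x/\beta-5)_+ \big) \Big)_+ \, dx = \frac{\beta}{2} \big( 5\phi(0) + \max g \big).$$
The result follows from Lemma~\ref{lma:phi}.
\end{proof}

\section{Graphs of nearly maximal weight} \label{sec:clusters}

A set $C$ of vertices is called a \emph{$\xi$-cluster} if $|C| \ge (1-\xi)s$ and $|N[u] \triangle C| \le \xi s$ for all $u \in C$.
We find clusters by examining the random greedy proof of the Caro--Wei bound on a sparse sample of the vertices.

\begin{lma} \label{lma:clusters}
Let $d \ge 1$.
Suppose $G$ is a $d$-admissible graph with maximum degree at most $s$ and $\Psi(G) \ge (1-s^{-1/2})Bd/2$.
Then $G$ contains at least $(1-\epsilon)d/2$ disjoint $\epsilon$-clusters.
\end{lma}

\begin{proof}
Independent sets of $G$ have at most $d$ vertices, so $|G| \le (s+1)d$.
By Lemma~\ref{lma:top}~$(ii)$, $G$ has at most $(600s)^{d/2}$ independent sets.

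Give the vertices independent uniform labels in $[0,1]$, and let $p = (\log s)/s$.
Go through the vertices with label at most $p$ in increasing order of their labels, and add each to a set $J$ unless it has a neighbour in $J$ already.
For fixed $\xi>0$, a union bound over the independent sets of size $\lceil (1+\xi)d/2 \rceil$ gives
$$\mathbb{P}\big(|J| \ge (1+\xi)d/2\big) \le \big(600 s p^{1+\xi}\big)^{d/2} = o(1).$$
Since $|J| \le d$ always holds,
\begin{align}
\mathbb{E}|J| \le (1+o(1))d/2. \label{eqn:Jupper}
\end{align}

Next we bound $\mathbb{P}(v \in J)$ from below.
Write $w_v = (\deg v)/s$ and $\psi(w) = (1+\eta)\rho(w)-\eta$.
We have $\psi(0) = 2+1/\eta$ and
$$\frac1w - \psi(w) = \frac{\eta(1-w)^2}{w(w+\eta)}.$$
The vertex $v$ lies in $J$ if its label is at most $p$ and is the smallest in~$N[v]$.
This event has probability
$$\int_0^p (1-x)^{\deg v} \, dx \ge \frac{1-o(1)}{s \max\{w_v,\eta/2\}} \ge \frac{1-o(1)}{s} \Big( \psi(w_v) + \frac{\eta}{2}(1-w_v)^2 \Big).$$
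Now let $vuz$ be an induced path.
Then $v$ also lies in $J$ if $z$, $u$ and $v$, in this order, have the three smallest labels in $N[\{v,u,z\}]$ and the label of $v$ is at most~$1/s$.
This event has probability at least $(1-1/s)^{3s}/(6s^3) \ge 1/(200s^3)$.
When it occurs, $u$ is the only neighbour of $v$ that precedes~$v$, and $z$ is the only neighbour of $u$ that precedes~$u$.
Hence, for fixed~$v$, all the events that we have described are disjoint.

Let $Q$ be the number of ordered triples $(v,u,z)$ that form an induced path.
Lemma~\ref{lma:phi}~$(iv)$ and our hypothesis give $\sum_v \psi(w_v) \ge (1-o(1))sd/2$.
Therefore
$$\mathbb{E}|J| \ge (1-o(1))\frac d2 + \frac{\eta}{3s} \sum_v (1-w_v)^2 + \frac{Q}{200s^3}.$$
By~\eqref{eqn:Jupper},
\begin{align}
\sum_v (1-w_v)^2 = o(sd) \quad \text{and} \quad \sum_v \sum_{u \in N(v)} |N[u] \triangle N[v]| = 2Q = o(s^3d). \label{eqn:stable}
\end{align}
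In particular, $\sum_v (1-w_v) = o(sd)$ by the Cauchy--Schwarz inequality.
Since $\psi$ is Lipschitz and $\psi(1)=1$, it follows that $|G| \ge (1-o(1))sd/2$.

Put $\xi = \epsilon/10$ and $C_v = \{u \in N[v] : |N[u] \triangle N[v]| \le \xi s\}$.
Call $v$ \emph{typical} if $\deg v \ge (1-\xi)s$ and $|N[v] \setminus C_v| \le \xi s$.
In that case $C_v$ is a $2\xi$-cluster.
By~\eqref{eqn:stable}, at least $(1-o(1))sd/2$ vertices are typical.
Take a maximal collection of typical vertices $v_1, \dots, v_r$ for which the sets $C_{v_i}$ are disjoint.
For each typical~$v$, the set $C_v$ meets some~$C_{v_i}$.
Then $|N[v] \triangle N[v_i]| \le 2\xi s$, and so $|N[v] \cap N[v_i]| \ge (1-3\xi)s$.
On the other hand, $\sum_v |N[v] \cap N[v_i]| \le (s+1)^2$ for each~$i$.
Thus $r \ge (1-3\xi-o(1))d/2 \ge (1-\epsilon)d/2$.
\end{proof}

\section{$e_m(n)$ for $n \ge C_0m$} \label{sec:proof}

We say that a graph $G$ is \emph{reducible} if it has a set $S$ of at most four vertices such that
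\begin{align}
\beta(G[S]) \ge 3 \quad \text{and} \quad \Psi(G) - \Psi(G-N[S]) \le (3/2-2\eta)B. \label{eqn:reducible}
\end{align}
The next lemma says that if $G$ is not reducible, then any cluster can be removed at a cost of at most~$B$.
Its proof is a calculation involving no topology, and we defer it to Section~\ref{sec:removal}.

\begin{lma} \label{lma:removal}
Suppose $G$ has maximum degree at most $s$ and is not reducible.
Then every $\delta$-cluster $C$ is contained in a set $Z$ with the following properties, where $H$ is the complement of~$G[Z]$.
\begin{enumerate}
\item[(i)] The graph $H$ is triangle-free and has maximum degree at most two. In particular, $|Z| \le s+3$.
\item[(ii)] Let $T$ be a uniformly random $3$-subset of~$Z$. Then
\begin{align}
\mathbb{E}\big( \Psi(G) - \Psi(G-N[T]) \big) \le |Z|\,\phi(|Z|-3) - \big(|Z|-e(H)\big), \label{eqn:removal}
\end{align}
and the inequality is strict if some edge of $G$ leaves~$Z$.
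\item[(iii)] If $e(H) \ge (1-\eta)|Z|$, then $(ii)$ also holds when $T$ is a uniformly random edge of~$H$.
\end{enumerate}
\end{lma}

By $(i)$, we have $e(H) \le |Z|$, and $Z \subseteq N[T]$ whenever $T$ is a $3$-subset of $Z$ or an edge of~$H$.

Call a graph \emph{$d$-extremal} if $d$ is even and the graph is a disjoint union of $d/2$ complements of cycles, each of length $s$ or $s+1$.
Such a graph has weight $Bd/2$ by Lemma~\ref{lma:phi}~$(ii)$.
We shall deduce Theorem~\ref{thm:sub} from the theorem below.
Its bound mixes two parameters: the term with $\beta$ lets us remove sets $N[S]$ as in~\eqref{eqn:reducible}, while the term with $d$ brings Lemma~\ref{lma:clusters} into play.

\begin{thm} \label{thm:weight}
Suppose $G$ is a $d$-admissible graph.
Then
\begin{align}
\Psi(G) \le \frac B2 \big( (1-\eta)\beta(G) + \eta d \big). \label{eqn:weight}
\end{align}
Moreover, equality holds only if $G$ is $d$-extremal.
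\end{thm}

\begin{proof}
Write $b(G,d)$ for the right hand side of~\eqref{eqn:weight}.
Suppose that the theorem fails, and choose a counterexample $(G,d)$ with $|G|$ minimal.
Thus $\Psi(G) \ge b(G,d)$.
A $d$-extremal graph has $\beta = d$ and gives equality in~\eqref{eqn:weight}, so $G$ is not $d$-extremal.
In particular, $d \ge 1$.
Write $\beta = \beta(G)$.
Since $\beta \le d$ by Lemma~\ref{lma:top}~$(i)$,
\begin{align}
\Psi(G) \ge B\beta/2. \label{eqn:lower}
\end{align}

If $\deg v > s$, then \eqref{eqn:delete} gives $\Psi(G) - \Psi(G-v) \le s-1-\deg v<0$, so $(G-v,d)$ is a smaller counterexample.
Hence $G$ has maximum degree at most~$s$.
If $S$ satisfies~\eqref{eqn:reducible}, then by~\eqref{eqn:betaadd}
$$b(G-N[S],d) \le b(G,d) - 3(1-\eta)B/2 < \Psi(G-N[S]),$$
which is again impossible.
Hence $G$ is not reducible.

Lemma~\ref{lma:rough} gives $b(G,d) \le (B+\kappa s)\beta/2$, that is, $\eta B(d-\beta) \le \kappa s \beta$.
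So $\beta \ge (1-s^{-1/2})d$.
By~\eqref{eqn:lower} and Lemma~\ref{lma:clusters}, $G$ has disjoint $\epsilon$-clusters $C_1, \dots, C_r$ with $r \ge (1-\epsilon)d/2$.

\begin{clm} \label{clm:poor}
Each $C_i$ spans at most $(1-\eta)(s+3)$ non-edges of~$G$.
\end{clm}

\begin{proof}
Let $Z$ and $H$ be given by Lemma~\ref{lma:removal} for~$C_i$.
If the claim fails, then $e(H) \ge (1-\eta)|Z|$.
For each edge $T$ of~$H$, the graph $G_T = G-N[T]$ is $(d-2)$-admissible and $\beta(G_T) \le \beta-2$.
By the minimality of~$G$,
$$\Psi(G_T) \le b(G_T,d-2) \le b(G,d) - B \le \Psi(G) - B,$$
with equality throughout only if $G_T$ is $(d-2)$-extremal.
On the other hand, the average of $\Psi(G)-\Psi(G_T)$ is at most $B$ by Lemma~\ref{lma:removal}~$(iii)$ and Lemma~\ref{lma:phi}~$(ii)$.
So all of these inequalities are equalities.
This means that $|Z| \in \{s,s+1\}$, that $H$ is $2$-regular, that no edge of $G$ leaves~$Z$, and that $G-Z = G_T$ is $(d-2)$-extremal.
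Each component of $H$ is a cycle of length at least four.
Applying Lemma~\ref{lma:top}~$(iii)$ to one component together with $G-Z$, we see that $H$ is a single cycle.
Thus $G$ is $d$-extremal, a contradiction.
\end{proof}

We now remove the clusters.
By Claim~\ref{clm:poor}, each removal costs a little less than~$B$, and these savings will cover the error term in Lemma~\ref{lma:rough} for the small graph that remains.

Let $L = \epsilon^{-1/2}$ and start with $G'=G$.
Call $C_i$ \emph{alive} if at most $\delta s/2$ of its vertices lie outside~$G'$.
As long as some cluster is alive, we carry out one of the following two steps, in which all neighbourhoods are taken in~$G'$.

\emph{Step 1.}
If $G'$ is reducible, choose $S$ as in~\eqref{eqn:reducible}.
Delete $N[S]$ from $G'$ and call its vertices \emph{charged}.
This lowers $\beta(G')$ by at least~$3$.
As $|N[S]| \le 4(s+1)$,
\begin{align}
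\Psi(G') - \Psi(G'-N[S]) + L|N[S]| \le 3B/2. \label{eqn:step1}
\end{align}

\emph{Step 2.}
If $G'$ is not reducible, choose a cluster $C_i$ that is alive and let $C = C_i \cap V(G')$.
Then $|C| \ge (1-\delta)s$ and $|N[u] \triangle C| \le \epsilon s$ for all $u \in C$.
So Lemma~\ref{lma:removal} applies to $G'$ and~$C$, and gives $Z$ and~$H$.
The closed neighbourhoods of any three vertices of $C$ cover~$Z$, so $|Z \setminus C| \le 3\epsilon s$.
By Claim~\ref{clm:poor},
$$|Z| - e(H) \ge (1-\delta)s - (1-\eta)(s+3) - 6\epsilon s \ge \eta s/2.$$
A uniformly random $3$-subset $T$ of $Z$ satisfies
$$\mathbb{E}|N[T] \setminus C| \le 3 \Big( \epsilon s + \frac{3\epsilon s}{|Z|}(s+1) \Big) \le 15\epsilon s.$$
By~\eqref{eqn:removal}, we can therefore choose $T$ so that
\begin{align}
\Psi(G') - \Psi(G'-N[T]) + L|N[T] \setminus C| \le B - \eta s/4. \label{eqn:step2}
\end{align}
Delete $N[T]$ from $G'$ and call the vertices of $N[T] \setminus C$ \emph{charged}.
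This lowers $\beta(G')$ by at least~$2$ and removes what was left of~$C_i$.

Suppose that the process ends with a graph $G^*$ after $t_1$ steps of the first kind and $t_2$ of the second.
Then $\beta(G^*) \le \beta - 3t_1 - 2t_2 \le d-2t_2$.
Each of the $r-t_2$ clusters that were never chosen contains more than $\delta s/2$ charged vertices.
Summing \eqref{eqn:step1} and~\eqref{eqn:step2} over all steps and applying Lemma~\ref{lma:rough} to~$G^*$, we obtain
\begin{align*}
\Psi(G) & \le \frac{3B}{2} t_1 + \Big(B - \frac{\eta s}{4}\Big) t_2 - \frac{L\delta s}{2}(r-t_2) + \frac{B+\kappa s}{2} \beta(G^*) \\
& \le \frac{B\beta}{2} + \kappa s \Big(\frac d2 - t_2\Big) - \frac{\eta s}{4} t_2 - \frac{L\delta s}{2}(r-t_2) \\
& \le \frac{B\beta}{2} + \kappa s \Big(\frac d2 - r\Big) - \frac{\eta s}{4} r,
\end{align*}
where the last line uses $L\delta/2 \ge \kappa + \eta/4$.
Since $r \ge (1-\epsilon)d/2$ and $\kappa\epsilon < \eta(1-\epsilon)/4$, this is less than $B\beta/2$, contradicting~\eqref{eqn:lower}.
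\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $C_0 \ge 4$ be an integer such that Theorem~\ref{thm:weight} holds for all $s \ge C_0$, and take $s = \lfloor n/m \rfloor$.
Let $G$ be the graph of non-edges of~$K$.
Since $K$ is flag, $K = I(G)$, so $G$ is $2m$-admissible.
By~\eqref{eqn:linear}, Theorem~\ref{thm:weight} and Lemma~\ref{lma:top}~$(i)$,
$$(s-1)n - e(G) \le \Psi(G) \le mB.$$
The graph of non-edges of $J_m(n)$ is $2m$-extremal and has minimum degree $s-3$, so it gives equality in both places.
Hence $K$ has at least as many non-edges as~$J_m(n)$.
If it has equally many, then equality holds in~\eqref{eqn:weight}.
In that case $G$ is $2m$-extremal, and so $K$ is isomorphic to~$J_m(n)$.
\end{proof}

\section{Proof of Lemma~\ref{lma:removal}} \label{sec:removal}

Part $(i)$ is a local version of an observation of Adamaszek and Hladk\'y~\cite{AH2}.
The work lies in the other two parts, where we must pay for the neighbours of $T$ outside~$Z$.
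We do this one vertex at a time.

\begin{proof}[Proof of Lemma~\ref{lma:removal}]
Define
$$Z = \{ u \in V(G) : |N[u] \setminus C| \le 2\delta s \},$$
so $C \subseteq Z$.
Every vertex of $C$ has degree at least $(1-3\delta)s$, and $|C| \le (1+2\delta)s$.
Hence, if $S \subseteq Z$ and $|S| \le 4$, then \eqref{eqn:delete} and Lemma~\ref{lma:phi} give
$$\Psi(G) - \Psi(G-N[S]) \le (1+2\delta)s\,\phi\big((1-3\delta)s\big) + 8\delta s^2/\eta \le (1+\eta)B.$$
As $G$ is not reducible, $\beta(G[S]) \le 2$.
The vertex set of a triangle in~$H$ would have $\beta \ge 3$, and so would a vertex together with three of its neighbours in~$H$.
This proves~$(i)$.
Notice also that a vertex $y \notin Z$ has at most $s+1-2\delta s \le |C|-3$ neighbours in~$C$, so it has at least three non-neighbours in~$Z$.

We prove $(ii)$ and $(iii)$ together.
Let $G_1 = G-Z$, and write $N_1$ for neighbourhoods in~$G_1$.
For $y \notin Z$, let $k_y = |N_1(y)|$ and $c_y = |N(y) \cap Z|$.
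Denote the right hand side of~\eqref{eqn:removal} by~$\Lambda$, so $\Lambda \le B$.
Each $u \in Z$ has degree at least $|Z|-3$, and
$$\sum_{u \in Z} \big(\deg u - |Z| + 3\big) = 2\big(|Z|-e(H)\big) + \sum_{y \notin Z} c_y.$$
Since $\phi' \le -1/2$, it follows that
\begin{align}
\Psi(G) - \Psi(G_1) \le \Lambda - \sum_{y \notin Z} a_y, \quad \text{where } a_y = \frac{c_y}{2} + \phi(k_y) - \phi(k_y+c_y) \ge 0. \label{eqn:a}
\end{align}
We have $G-N[T] = G_1 - Y$, where $Y = N[T] \setminus Z$ has at most $6\delta s$ vertices.
Also, $6\delta s |\phi'(0)| \le \eta s/2$.
So \eqref{eqn:delete}, applied in~$G_1$, gives
\begin{align}
\Psi(G_1) - \Psi(G_1-Y) \le \sum_{y \in Y} b_y, \quad \text{where } b_y = \phi(k_y) + \sum_{z \in N_1(y)} \phi'(k_z) + \frac{\eta s}{2}. \label{eqn:b}
\end{align}
A vertex with $c_y=0$ never lies in~$Y$.
By \eqref{eqn:a} and~\eqref{eqn:b}, it is enough to show that
\begin{align}
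\mathbb{P}(y \in Y)\, b_y < a_y \label{eqn:goal}
\end{align}
for every $y \notin Z$ with $c_y \ge 1$.

Fix such a vertex~$y$.
Let $w = k_y/s$ and $f = \min\{c_y/s, 1/2\}$, so $f>0$ and $w+f \le 1$.
Write $\rho_z = \rho(k_z/s)$ and
$$A = \frac1s \sum_{z \in N_1(y)} \rho_z.$$
The first claim shows that if $y$ has small degree, then so do many of its neighbours.
Those neighbours gain a lot of weight when $y$ is deleted.

\begin{clm} \label{clm:A}
We have $A \ge 1/2-5\eta$.
If $w \ge 2/5$, then $A \ge 3/5$.
\end{clm}

\begin{proof}
Let $S$ consist of $y$ and three of its non-neighbours in~$Z$, so $\beta(G[S]) \ge 3$.
The set $N[S]$ consists of $Z$, $N_1[y]$ and at most $6\delta s$ further vertices.
Delete these three parts in turn.
The first costs at most $B$ by~\eqref{eqn:a}, and the last costs at most $6\delta s^2/\eta \le \eta B$.
As $G$ is not reducible,
$$\Psi(G_1) - \Psi(G_1 - N_1[y]) > (1/2-3\eta)B.$$
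Each $z \in N_1(y)$ has at least $k_z-k_y$ neighbours in $G_1 - N_1[y]$.
By~\eqref{eqn:delete}, the left hand side is therefore at most
$$\phi(k_y) + \sum_{z \in N_1(y)} \Big( \phi(k_z) - \frac{k_z-k_y}{2} \Big).$$
Divide by $s^2/2$, and use Lemma~\ref{lma:phi}~$(iv)$ and the inequality $k_z/s + \eta \ge 1/\rho_z$.
This gives
$$(1+\eta)A - \frac1s \sum_{z \in N_1(y)} \frac1{\rho_z} + w^2 \ge \frac12 - 4\eta.$$
In particular, $k_y>0$.
By the Cauchy--Schwarz inequality, $\frac1s \sum_z 1/\rho_z \ge w^2/A$, so
$$(1+\eta)A - w^2 \Big( \frac1A - 1 \Big) \ge \frac12 - 4\eta.$$
If $A<1/2-5\eta$, then the left hand side is less than $(1+\eta)(1/2-5\eta)$.
If $w \ge 2/5$ and $A<3/5$, then it is less than $37/75 + 3\eta/5$.
Both numbers are smaller than $1/2-4\eta$, which proves the claim.
\end{proof}

\begin{clm} \label{clm:prob}
We have $\mathbb{P}(y \in Y) \le 3(1+2\eta) f/(1+f)$.
\end{clm}

\begin{proof}
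The bound exceeds $1$ if $f=1/2$, so assume that $f = c_y/s$.
Let $x = c_y/|Z| \le f/(1-\delta)$.
If $T$ is a random $3$-subset, then the probability is at most $(1+o(1))(1-(1-x)^3)$, because three independent uniform vertices of $Z$ are distinct with probability $1-o(1)$.
If $T$ is a random edge of~$H$, then it is at most $\min\{1, 2c_y/e(H)\} \le \min\{1,2x\}/(1-\eta)$.
For $0 \le x \le 1$, both $1-(1-x)^3$ and $\min\{1,2x\}$ are at most $3x/(1+x)$.
The claim follows, as $(1-\eta)^{-1}(1-\delta)^{-1} \le 1+2\eta$.
\end{proof}

Put $W = 1/\rho(w)$ and $W' = 1/\rho(w+f)$.
Then $w \le W \le w+\eta$ and $W \le W' \le \min\{1,W+f\}$.
The integral of $\rho^2$ over $[w,w+f]$ is $f/(WW')$, so Lemma~\ref{lma:phi}~$(iv)$ gives
$$\frac{2W}{s}\, a_y \ge f \Big( W + \frac1{W'} - o(1) \Big).$$
By the Cauchy--Schwarz inequality, $\frac1s \sum_z \rho_z^2 \ge A^2/w \ge A^2/W$, and so
$$\frac{2W}{s}\, b_y \le 1 + \eta - A^2 + o(1).$$
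Since $a_y>0$, we may assume in proving~\eqref{eqn:goal} that $b_y>0$.
Claim~\ref{clm:prob} then gives
$$\frac{2W}{s}\, \mathbb{P}(y \in Y)\, b_y \le \frac{f}{1+f} \big( 3 + 10\eta - 3A^2 \big).$$
Therefore \eqref{eqn:goal} follows once we show that
\begin{align}
(1+f) \Big( W + \frac1{W'} \Big) + 3A^2 \ge 3 + \frac1{100}. \label{eqn:final}
\end{align}

First suppose that $w \ge 2/5$.
We have
$$\frac{1+f}{W'} \ge \frac{1+W'-W}{W'} \ge 2-W.$$
By Claim~\ref{clm:A}, the left hand side of~\eqref{eqn:final} is at least $2 + 27/25$, as required.

Now suppose that $w<2/5$, so $W<2/5+\eta$.
The function $x \mapsto (1+x)(W+1/(W+x))$ has derivative $W - (1-W)/(W+x)^2$, which is negative for $0 \le x \le 1/2$.
Hence
$$(1+f) \Big( W + \frac1{W'} \Big) \ge \frac32 \Big( W + \frac1{W+1/2} \Big) \ge \frac{34}{15} - \eta,$$
where the last inequality holds because the middle expression is decreasing for $W \le 1/2$, equals $34/15$ at $W=2/5$, and has slope greater than $-1$ beyond that point.
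Claim~\ref{clm:A} gives $3A^2 \ge 3/4 - 15\eta$.
So the left hand side of~\eqref{eqn:final} is at least $3 + 1/60 - 16\eta > 3+1/100$.
This establishes~\eqref{eqn:goal}, and with it the lemma.
\end{proof}

\end{document}
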